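# Listen, interpolate, subtract: a short proof of the degrees-of-freedom theorem for MIMO X networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Geng, Gou and Jafar proved that the time-varying $M\times N$ X network with $A$ antennas per node has $AMN/(M+N-1)$ degrees of freedom. They extended this to SIMO and MISO X networks and all their spatial scalings. The hard part of their proof is to show that the desired signal is linearly independent of the aligned interference. We change the scheme so that this follows from polynomial interpolation. The signal for each receiver is first sent alone. The other receivers listen to it, interpolate it, and subtract it from the remaining slots. We give a self-contained proof of the full theorem, including the converse.

## 1. The theorem

There are $M$ *small* nodes with $A$ antennas each and $N$ *large* nodes with $RA$ antennas each, where $M,N,A,R$ are positive integers. Put
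$$S=MA,\qquad B=RA .$$
In the *forward* network the small nodes transmit, and in slot $t$ large node $j$ receives
$$y_j(t)=H_j(t)\,x(t)+z_j(t),\qquad H_j(t)\in\mathbb C^{B\times S}.$$
Here $x(t)\in\mathbb C^S$ lists the inputs of all transmit antennas, and the noise entries are independent $\mathcal{CN}(0,1)$. In the *reverse* network the large nodes transmit and the channel matrix is transposed. In both networks, every transmitter has an independent message for every receiver and has average power at most $\rho$.

As in [1], the channel coefficients are i.i.d. over antennas and time, with a bounded continuous (that is, atomless) distribution, and all nodes know all of them. We do not need the further assumption in [1] that they are bounded away from zero. A network has $d$ *degrees of freedom* (DoF) if its sum capacity is $d\log\rho+o(\log\rho)$ as $\rho\to\infty$.

**Theorem** ([1, Theorems 1 and 2]). *Almost surely, the forward and reverse networks both have*
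$$d=A\cdot\min\left\{M,\ \frac{MNR}{M+(N-1)R}\right\}$$
*degrees of freedom.*

The case $R=1$ is the MIMO X network, with $d=AMN/(M+N-1)$. The case $A=1$ gives the SIMO and MISO X networks. The proportionality of $d$ to $A$ is spatial scale invariance.

## 2. Previous work and what is new

Cadambe and Jafar [2] settled the single-antenna case, using the monomial precoders they introduced in [3]. For $R=1$ they proved the upper bound $AMN/(M+N-1)$ and the lower bound $AMN/(M+N-1/A)$. Sun, Geng, Gou and Jafar [1] closed the gap and proved the theorem above. Zamanighomi and Wang [5] obtained analogous results for constant channels, using a theorem on Diophantine approximation on manifolds. That is a different model, which we do not treat. I know of no earlier proof of the theorem simpler than the one in [1].

In [1], every message is spread over every slot. One must then prove that a large matrix, containing both the desired and the interfering directions, is nonsingular. Its entries are dependent across rows and across columns, and the authors identify this as the main difficulty. They overcome it with a lexicographic order on monomials, a lemma on products of ordered monomials, and an induction that repeatedly borders the matrix and finds a unique monomial in each new determinant.

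**The new ingredient is the scheme of Section 3, which makes all three devices unnecessary.** The interference from the messages for one receiver is a low-degree polynomial in the channel coefficients. If those messages are sent alone for long enough, every other receiver learns this polynomial and can cancel it elsewhere. These private slots cost nothing asymptotically, because each receiver already had to give up that many dimensions to the aligned interference. The same argument covers every $A$ and $R$, and it does not use the matrix lemma of [2] that is invoked in [1].

The following ideas are borrowed.

- Polynomials in the channel coefficients are the precoders of [2, 3].
- Hearing interference alone and then subtracting it is the decoding method of blind interference alignment [4]. There, reconfigurable antennas make the channel repeat exactly. Here the channel never repeats, and interpolation replaces repetition.
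- Step 2 below checks a determinant at one convenient channel value, as does the first step of the proof in [1].
- Reciprocity (Section 4) and the converse (Section 5) follow [1, 2]. We prove them rather than quote them.

We use only textbook facts from probability and information theory.

## 3. The scheme

**Lemma 1.** *Let all random variables below be independent and atomless.*

*(a) A nonzero polynomial in these variables is almost surely nonzero.*

*(b) Almost surely, every member of a given $k$-dimensional space of polynomials is determined by its values at $k$ random points with such coordinates.*

*Proof.* (a) By induction on the number of variables, the leading coefficient in the last variable is almost surely nonzero. The last variable then has only finitely many roots to avoid.

(b) Reveal the points one at a time, and consider the subspace of polynomials that vanish at all points so far. While this subspace is nonzero, (a) shows that the next point almost surely lowers its dimension. ∎

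If $N=1$ or $R\ge M$, then $d=\min(S,B)$. In this case $d$ transmit antennas each send one symbol to receiver 1, which inverts a $d\times d$ channel submatrix. That submatrix is almost surely nonsingular by Lemma 1(a). For the rest of this section assume that $N\ge2$ and $R<M$, so $B<S$.

**Parameters.** Let $w_j(t)\in\mathbb C^L$, where $L=(N-1)BS$, list the entries of all the matrices $H_l(t)$ with $l\ne j$. Fix an integer $m\ge0$ and put
$$a=\binom{m+L}{L},\qquad b=\binom{m+1+L}{L},\qquad c=\left\lceil\frac{(S-B)\,a}{B}\right\rceil .$$
Thus $a$ and $b$ are the dimensions of the spaces of polynomials in $L$ variables of degree at most $m$ and at most $m+1$, respectively. Divide a block of $n=Nb+c$ slots into *private phases* $T_1,\dots,T_N$ of $b$ slots each and a *shared phase* $T_0$ of $c$ slots.

**Encoding.** Transmit antenna $s$ has $a$ data symbols for receiver $j$. It uses them as the coefficients of a polynomial $p_{js}$ of degree at most $m$ in $L$ variables. Write $p_j=(p_{j1},\dots,p_{jS})^{\mathsf T}$ and send
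$$
x(t)=\begin{cases}
p_j(w_j(t)), & t\in T_j,\quad 1\le j\le N,\\[3pt]
\sum_{j=1}^N p_j(w_j(t)), & t\in T_0 .
\end{cases}
$$
Each antenna uses only its own data. This is the one-sided decomposability of [1].

**Proposition 2.** *Almost surely, each receiver $l$ can recover $p_l$ from its noiseless outputs by linear operations.*

*Proof.* **Step 1: remove the interference.** Let $j\ne l$. The entries of $H_l(t)$ are among the coordinates of $w_j(t)$. Hence
$$H_l(t)\,p_j(w_j(t))=q_{lj}(w_j(t)),$$
where $q_{lj}$ is a vector of $B$ polynomials of degree at most $m+1$ that does not depend on $t$. During $T_j$, receiver $l$ observes $q_{lj}$ alone at $b$ independent random points. By Lemma 1(b), it learns $q_{lj}$.

Receiver $l$ now subtracts $\sum_{j\ne l}q_{lj}(w_j(t))$ from its output in each shared slot. Together with its own private phase, this gives it
$$H_l(t)\,p_l(w_l(t)),\qquad t\in T_l\cup T_0. \tag{1}$$

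**Step 2: solve for the data.** Condition on the points $w_l(t)$. By Lemma 1(b), we may assume that any $a$ of them determine a polynomial of degree at most $m$. The matrices $H_l(t)$ are independent of these points.

The system (1) has $B(b+c)\ge Sa$ scalar equations. List them slot by slot and keep the first $Sa$. This is a square linear system in the $Sa$ coefficients of $p_l$, and its determinant is a polynomial in the entries of the $H_l(t)$. By Lemma 1(a), it suffices to find one value of these matrices for which the system is nonsingular.

Set the successive rows of the matrices $H_l(t)$ equal to the unit row vectors
$$e_1,e_2,\dots,e_S,\ e_1,e_2,\dots,e_S,\ \dots$$
Each $e_s$ occurs $a$ times among the retained rows. It never occurs twice in one slot, because $B\le S$. The system therefore gives the values of each $p_{ls}$ at $a$ of the points $w_l(t)$, and these determine $p_{ls}$. ∎

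**Counting.** The scheme delivers $NSa$ symbols in $Nb+c$ slots. As $m\to\infty$, we have $a\to\infty$ and $b/a=(m+1+L)/(m+1)\to1$. Hence
$$\frac{NSa}{Nb+c}\ \longrightarrow\ \frac{NS}{N+(S-B)/B}=\frac{AMNR}{M+(N-1)R}=d. \tag{2}$$

## 4. From symbols to rates, and the reverse network

It is standard that a linear scheme delivering $k$ symbols in $n$ slots achieves $k/n$ DoF in both directions. Here are the details.

Let $\mathbf H$ be the channel matrix of the whole block. Section 3 provides an encoding matrix $P$ and a decoding matrix $Q$, both rational functions of $\mathbf H$, such that
$$Q\,\mathbf H\,P=I_k\quad\text{almost surely.}$$
Each column of $P$ involves only one small node, and each row of $Q$ involves only one large node. The transposed identity $P^{\mathsf T}\mathbf H^{\mathsf T}Q^{\mathsf T}=I_k$ is therefore a scheme of the same kind for the reverse network. The rest of this section applies to both.

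Take independent symbols $u_1,\dots,u_k$, uniform on the unit disk, and send $\sqrt{\rho/k}\;Pu/\|P\|$. This vector has energy at most $\rho$. After applying $Q$ and rescaling, the intended receiver obtains $v_i=u_i+\xi_i$. Given $\mathbf H$, the noise $\xi_i$ is Gaussian with variance at most $\nu/\rho$, where $\nu=k\|P\|^2\|Q\|^2$ is almost surely finite and does not depend on $\rho$. Since $h(u_i)=\log\pi$,
$$I(u_i;v_i\mid\mathbf H)\ \ge\ \mathbb E\log^+\frac{\rho}{e\nu}\ \ge\ (1-o(1))\log\rho ,$$
where the last step is Fatou's lemma.

Over successive blocks, each $u_i\mapsto(v_i,\mathbf H)$ is a memoryless channel with no interference. By the coding theorem [6, Ch. 7], every rate below this mutual information is achievable with inputs in the disk and with exponentially decaying error probability, averaged over the fading. These averages are summable in the code length. Hence the error probability also tends to zero for almost every channel sequence. It suffices to consider integer $\rho$ and rational rates, so one null set serves for all choices.

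Thus $k/n$ DoF are achievable almost surely. By (2), both networks have at least $d$ DoF.

## 5. The converse

We treat both networks together. Let $\rho\ge2$. The letter $K$ denotes constants that depend only on $M,N,A,R$ and the bound on the channel coefficients.

Fix the channel sequence, and consider codes of length $\tau\to\infty$ with vanishing error probability. Put $\lambda_t=1+\mathbb E\|x(t)\|^2/\rho$. The power constraint gives $\sum_t\log\lambda_t\le K\tau$. Suppose that some outputs $y$ see the inputs through matrices of rank at most $r$. The Gaussian maximum-entropy bound then gives
$$I(\text{all messages};\,y)\ \le\ \sum_t r\log(K\rho\lambda_t)\ \le\ \tau\,(r\log\rho+K). \tag{3}$$
Taking all outputs and $r=S$, Fano's inequality proves the converse when $R\ge M$.

Now let $R<M$. Choose $R$ small nodes and one large node. Call the chosen transmitters $\mathcal I$ and the chosen receivers $\mathcal J$. In either network, each of these two sets has exactly $B$ antennas. Split the messages into three parts:

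- $U$, the messages addressed to $\mathcal J$;
- $V$, the other messages sent by $\mathcal I$;
- $W$, the rest, together with any randomness used by the encoders.

Let $y$ be the outputs at $\mathcal J$ and $y'$ the other outputs. If $r_{UV}$ is the total rate of $U$ and $V$, Fano's inequality gives
$$
\begin{aligned}
\tau\, r_{UV}-o(\tau)&\le I(U;y\mid W)+I(V;y,y'\mid U,W)\\
&=I(U,V;y\mid W)+I(V;y'\mid U,W,y).
\end{aligned}\tag{4}
$$
By (3), the first term in the last line is at most $\tau(B\log\rho+K)$.

For the second term, note that $(U,W)$ determines all inputs outside $\mathcal I$. After subtracting their contributions, the outputs are
$$y(t)=G_t\,x_{\mathcal I}(t)+z(t),\qquad y'(t)=F_t\,x_{\mathcal I}(t)+z'(t).$$
The $B\times B$ matrices $G_t$ are almost surely invertible by Lemma 1(a).

Predict $y'(t)$ by $F_tG_t^{-1}y(t)$ if $\|G_t^{-1}\|^2\le\rho$, and by $0$ otherwise. The error is $z'(t)-F_tG_t^{-1}z(t)$ in the first case and $y'(t)$ in the second. In both cases its mean square is at most $K\lambda_t\mu_t$, where
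$$\mu_t=1+\min\{\rho,\ \|G_t^{-1}\|^2\}.$$
The maximum-entropy bound therefore gives
$$I(V;y'\mid U,W,y)=h(y'\mid U,W,y)-h(z')\ \le\ K\tau+K\sum_t\log\mu_t .$$
By the strong law of large numbers, almost surely $\tau^{-1}\sum_t\log\mu_t\to\mathbb E\log\mu_1$ for every integer $\rho$. Integer values suffice because capacity is monotone in $\rho$. By bounded convergence, $\mathbb E\log\mu_1=o(\log\rho)$. Hence (4) yields
$$r_{UV}\le B\log\rho+o(\log\rho). \tag{5}$$

Finally, choose the $R$ small nodes and the large node uniformly at random. A message belongs to $(U,V)$ exactly when at least one of its two endpoints is chosen. This happens with probability
$$1-\Bigl(1-\frac RM\Bigr)\Bigl(1-\frac1N\Bigr)=\frac{M+(N-1)R}{MN}.$$
Averaging (5) shows that the sum rate is at most
$$\frac{BMN}{M+(N-1)R}\,\log\rho+o(\log\rho)=d\log\rho+o(\log\rho).$$
This completes the proof of the theorem. ∎
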